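\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\mP}{\mu_{\mathbf p}}
\newcommand{\mQ}{\mu_{\mathbf q}}
\newcommand{\symdiff}{\mathbin{\triangle}}

\title{\bf\Large A short proof of rigidity and stability\\ for biased cross-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathbf p,\mathbf q\in(0,1/2]^n$ and $M=\max_i p_iq_i$. Settling a conjecture of Suda, Tanaka and Tokushige, Wu and Feng showed that $\mP(\cA)\mQ(\cB)\le M$ for cross-intersecting $\cA,\cB\subseteq2^{[n]}$, and found all extremal pairs. We give a short, self-contained proof of this theorem, including all equality cases. The original induction step is an optimization over six planar regions. We replace it by one identity and one completion of a square. The proof uses no calculus and no limiting argument.

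The same step leads to linear stability. If $M<1/4$ and the product is at least $(1-\varepsilon)M$ with $\varepsilon\le\varepsilon_0(M)$, then both families are within $\varepsilon$ of a common star. This strengthens the stability theorem of Wu and Feng: the two vectors need not be maximal at the same coordinate, and their entries may equal $1/2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $[n]=\{1,\ldots,n\}$. Families $\cA,\cB\subseteq2^{[n]}$ are \textit{cross-intersecting} if every member of $\cA$ meets every member of $\cB$. The basic example consists of two copies of the \textit{star} $\cS_j=\{A\subseteq[n]:j\in A\}$. Pyber \cite{Pyber} and Matsumoto and Tokushige \cite{MT} extended the Erd\H os--Ko--Rado theorem \cite{EKR} to this setting. For families of $k$-sets and $\ell$-sets with $k,\ell\le n/2$, the product $|\cA||\cB|$ is largest when both families are layers of one star.

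In the weighted problem, the set sizes are replaced by probability vectors. The \textit{$\mathbf p$-biased measure} attached to $\mathbf p=(p_1,\ldots,p_n)\in(0,1)^n$ is
\[
 \mP(\cA)=\sum_{A\in\cA}\prod_{i\in A}p_i\prod_{i\notin A}(1-p_i).
\]
Intersecting families under this measure were studied by Fishburn, Frankl, Freed, Lagarias and Odlyzko \cite{FFFLO}. Given two vectors $\mathbf p,\mathbf q\in(0,1/2]^n$, one asks whether a common star maximizes $\mP(\cA)\mQ(\cB)$. Using semidefinite programming, Suda, Tanaka and Tokushige \cite{STT} showed that it does if one coordinate maximizes both $p_i$ and $q_i$, and also if all entries are at most $1/3$. They conjectured that neither restriction is needed. Wu and Feng \cite{WF} proved this, and our main purpose is to give a short proof of their theorem.

Call a family \textit{increasing} if it is closed under taking supersets. The \textit{transversal} $\cH^*$ of a family $\cH$ consists of the subsets of its ground set that meet every member of $\cH$.

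\begin{theorem}[Wu--Feng {\cite[Theorem 1.3]{WF}}]\label{thm:product}
Let $\mathbf p,\mathbf q\in(0,\frac12]^n$, $M=\max_{i\in[n]}p_iq_i$ and $I=\{i\in[n]:p_iq_i=M\}$. Every cross-intersecting pair $\cA,\cB\subseteq2^{[n]}$ satisfies
\[
 \mP(\cA)\mQ(\cB)\le M.
\]
The pairs attaining equality are exactly the following.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For $M<\frac14$: the pairs $\cA=\cB=\cS_j$ with $j\in I$.
\item For $M=\frac14$, in which case $I=\{i:p_i=q_i=\frac12\}$: the pairs
\[
 \cA=\{A\subseteq[n]:A\cap I\in\cH\},\qquad
 \cB=\{B\subseteq[n]:B\cap I\in\cH^*\},
\]
where $\cH\subseteq2^I$ is increasing and $|\cH|=2^{|I|-1}$.
\end{enumerate}
\end{theorem}

A second conjecture in \cite{STT} concerns nearly extremal pairs. It assumes that
\begin{equation}\label{eq:common}
 p_1=\max_ip_i<\tfrac12,\qquad q_1=\max_iq_i<\tfrac12,
\end{equation}
and asserts that a pair with product above $(1-\varepsilon)p_1q_1$ lies within $c(p_1,q_1)\sqrt\varepsilon$ of a common star. Wu and Feng \cite[Theorem 1.5]{WF} obtained the bound $c(p_1,q_1)\varepsilon$ under \eqref{eq:common}. They later treated cross $t$-intersecting families for constant vectors \cite{WF2}. Our argument gives the linear bound without \eqref{eq:common}.

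\begin{theorem}\label{thm:stability}
For every $M\in(0,\frac14)$ there is $\varepsilon_0=\varepsilon_0(M)\in(0,1)$ such that the following holds. Let $\mathbf p,\mathbf q\in(0,\frac12]^n$ with $\max_ip_iq_i=M$, and let $0\le\varepsilon\le\varepsilon_0$. If $\cA,\cB\subseteq2^{[n]}$ are cross-intersecting and $\mP(\cA)\mQ(\cB)\ge(1-\varepsilon)M$, then some $j\in[n]$ satisfies
\[
 \max\{\mP(\cA\symdiff\cS_j),\ \mQ(\cB\symdiff\cS_j)\}\le\varepsilon.
\]
\end{theorem}

\begin{remark}\label{rem:all}
No measure exceeds one, so the conclusion holds for every $\varepsilon\ge0$ with the bound $c(M)\varepsilon$, where $c(M)=1/\varepsilon_0(M)$. Under \eqref{eq:common} we have $M=p_1q_1<1/4$. Thus Theorem~\ref{thm:stability} contains \cite[Theorem 1.5]{WF}.
\end{remark}

The outline of our proof of Theorem~\ref{thm:product} is due to Wu and Feng. One splits both families along a coordinate, and controls the sections by the induction hypothesis and a comparison of odds. The bulk of their proof is the resulting numerical inequality \cite[Lemma 2.8]{WF}. It is proved by maximizing a piecewise rational function over six regions, using Hessian and boundary computations. The analysis is then revisited for equality, and again for entries equal to $1/2$.

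The new ingredient here is Lemma~\ref{lem:step}, which avoids this optimization. We use the single constant $K=1/(2M)-1$ for all coordinates. After using the symmetry between the two families, we bound the product by $M(x+y)(u+Kv)$, where $x,y,u,v$ are the measures of the sections. If $y<Kx$, an identity reduces this expression to the induction hypothesis. If $y\ge Kx$, the comparison of odds alone bounds it by $M$. In both cases the conditions for equality can be read off at once. We obtain the comparison of odds from the standard eigenvalue argument, rather than from the Margulis--Russo formula and the Efron--Stein inequality.

For Theorem~\ref{thm:stability}, the same lemma locates a star near the given pair, and a bootstrapping step in the manner of Ellis, Keller and Lifshitz \cite{EKL} makes the error linear. This replaces both the semidefinite estimate and the one-coordinate approximation theorem of \cite{WF}.

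Sections~\ref{sec:product} and~\ref{sec:stability} contain the proofs of Theorems~\ref{thm:product} and~\ref{thm:stability}. Section~\ref{sec:remarks} discusses sharpness.

\section{Proof of Theorem \ref{thm:product}}\label{sec:product}

For the induction, it is convenient to regard $M\in(0,1/4]$ as a fixed upper bound. Throughout the proofs we allow $n\ge0$ and assume only that
\begin{equation}\label{eq:hyp}
 0<p_i,q_i\le\tfrac12,\qquad p_iq_i\le M\qquad(i\in[n]).
\end{equation}
Put
\[
 K=\frac1{2M}-1,\qquad \kappa=K-1.
\]
Then $\kappa\ge0$, with equality only for $M=1/4$. Expanding $(1-2p_i)(1-2q_i)\ge0$ gives
\begin{equation}\label{eq:pq}
 p_i+q_i\le\tfrac12+2M,\qquad
 (1-p_i)(1-q_i)\ge\tfrac12-M=KM\ge Kp_iq_i.
\end{equation}

Every set has positive measure. Hence a cross-intersecting pair whose product is positive and as large as possible satisfies $\cB=\cA^*$ and $\cA=\cB^*$. In particular, both of its families are increasing.

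\subsection{Comparison of the measures}

The first lemma is a form of \cite[Lemma 2.6]{WF}. We prove it as a Hoffman-type bound. The coupling below is the weighted disjointness matrix of \cite{Friedgut,STT}, and the last assertion follows the argument of \cite[Lemma 2]{STT}.

\begin{lemma}\label{lem:ratio}
Let $\cA,\cB$ be cross-intersecting, with $\alpha=\mP(\cA)$ and $\beta=\mQ(\cB)$. Then
\[
 \alpha+\beta+\kappa\alpha\beta\le1.
\]
If $\alpha=\beta=\frac12$, then membership in $\cA$ depends only on the coordinates with $p_i=q_i=\frac12$.
\end{lemma}

\begin{proof}
Independently for each $i$, put $i$ into $X$ with probability $p_i$, into $Y$ with probability $q_i$, and into neither with probability $1-p_i-q_i$. The random sets $X,Y$ are disjoint and have laws $\mP,\mQ$. For $S\subseteq[n]$, let
\[
 \phi_S=\prod_{i\in S}\frac{\mathbf 1_{i\in X}-p_i}{\sqrt{p_i(1-p_i)}},\qquad
 \psi_S=\prod_{i\in S}\frac{\mathbf 1_{i\in Y}-q_i}{\sqrt{q_i(1-q_i)}},\qquad
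 \lambda_S=\prod_{i\in S}\sqrt{\frac{p_iq_i}{(1-p_i)(1-q_i)}}.
\]
The $\phi_S$ and the $\psi_S$ are orthonormal bases for the functions of $X$ and of $Y$, respectively. By independence of the coordinates, $\mathbb E[\phi_S\psi_T]$ equals $(-1)^{|S|}\lambda_S$ if $S=T$, and $0$ otherwise. By \eqref{eq:pq}, $\lambda_S\le K^{-1/2}\le1$ for $S\ne\emptyset$.

Write $\mathbf 1_{X\in\cA}=\sum_Sa_S\phi_S$ and $\mathbf 1_{Y\in\cB}=\sum_Sb_S\psi_S$. Then $a_\emptyset=\alpha$ and $\sum_{S\ne\emptyset}a_S^2=\alpha(1-\alpha)$, and likewise for the $b_S$. The product of the two indicators is zero. Taking its expectation and applying Cauchy--Schwarz, we get
\begin{equation}\label{eq:cs}
 \alpha\beta\le\sum_{S\ne\emptyset}\lambda_S|a_Sb_S|
 \le\sqrt{\alpha(1-\alpha)\beta(1-\beta)/K}.
\end{equation}
Thus $K\alpha\beta\le(1-\alpha)(1-\beta)$, which is the stated inequality.

If $\alpha=\beta=1/2$, then $\sum_{S\ne\emptyset}(a_S^2+b_S^2)=1/2$, while \eqref{eq:cs} gives $\sum_{S\ne\emptyset}\lambda_S(a_S^2+b_S^2)\ge1/2$. So $a_S=0$ unless $\lambda_S=1$, that is, unless $p_i=q_i=1/2$ for all $i\in S$.
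\end{proof}

\subsection{A two-section inequality}

For $j\in[n]$, the \textit{sections} of $\cA$ at $j$ are
\[
 \cA(\bar j)=\{A\in\cA:j\notin A\},\qquad
 \cA(j)=\{A\setminus\{j\}:j\in A\in\cA\}.
\]
We measure them on the ground set $[n]\setminus\{j\}$, keeping the symbols $\mP,\mQ$, and write
\begin{equation}\label{eq:sections}
 x=\mP(\cA(\bar j)),\quad y=\mP(\cA(j)),\qquad
 v=\mQ(\cB(\bar j)),\quad u=\mQ(\cB(j)).
\end{equation}
If $\cA,\cB$ are cross-intersecting, then so are the pairs $\cA(\bar j),\cB(j)$ and $\cA(j),\cB(\bar j)$. Lemma~\ref{lem:ratio} therefore gives
\begin{equation}\label{eq:odds}
 (1+\kappa x)u\le1-x,\qquad(1+\kappa y)v\le1-y.
\end{equation}
Interchanging $(\cA,\mathbf p)$ and $(\cB,\mathbf q)$ interchanges $xu$ and $yv$, so we can always arrange that $xu\le yv$.

\begin{lemma}\label{lem:step}
Let $\cA,\cB$ be increasing and cross-intersecting, and suppose that $xu\le yv$ at the coordinate $j$. Put $P=\mP(\cA)\mQ(\cB)$, $s=x+y$ and $z=\kappa x$. Then
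\begin{equation}\label{eq:first}
 P\le\frac{xu+yv}2-M(u-v)(Kx-y).
\end{equation}
If $Kx-y\le z/4$, then also
\begin{equation}\label{eq:second}
 (1+\kappa y)\Bigl(1-\frac PM\Bigr)\ge
 \min\Bigl\{\frac1{25},\ \Bigl(1-s-\frac z2\Bigr)^2+\frac{z^2}{20}\Bigr\}.
\end{equation}
\end{lemma}

Theorem~\ref{thm:product} needs \eqref{eq:second} only when $Kx-y\le0$. The margin $z/4$ is used for stability.

\begin{proof}
Write $p=p_j$, $q=q_j$, $d=y-x$ and $e=u-v$. Since the families are increasing, $d,e\ge0$. The assumption $xu\le yv$ says that $xe\le vd$. By \eqref{eq:hyp} and \eqref{eq:pq},
\begin{align}
 P=(x+pd)(v+qe)
 &=xv+p(vd-xe)+(p+q)xe+pq\,de\notag\\
 &\le xv+\tfrac12(vd-xe)+(\tfrac12+2M)xe+Mde\notag\\
 &=(x+\tfrac12d)(v+2Me)=Ms(u+Kv).\label{eq:key}
\end{align}
As $M(K+1)=1/2$, inequality \eqref{eq:first} now follows from the identity
\[
 (x+y)(u+Kv)=(K+1)(xu+yv)-(u-v)(Kx-y).
\]

Next, \eqref{eq:odds} and its consequence $u\le1-x$ give
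\begin{align*}
 (1+\kappa y)(u+Kv)
 &=(1+\kappa x)u+\kappa du+K(1+\kappa y)v\\
 &\le(1-x)(1+\kappa d)+K(1-y)=2-s+\kappa(1-x-xd).
\end{align*}
Multiply by $s$, subtract from $1+\kappa y$, and use \eqref{eq:key}. The result is
\begin{equation}\label{eq:quadratic}
 (1+\kappa y)\Bigl(1-\frac PM\Bigr)\ge(1-s)^2-z(1-s)+szd.
\end{equation}
Since $Kx-y=z-d$, the hypothesis of \eqref{eq:second} means that $d\ge3z/4$. If $s\ge2/5$, then $szd\ge3z^2/10$, and the right side of \eqref{eq:quadratic} is at least $(1-s-z/2)^2+z^2/20$. If $s<2/5$, then $z\le4d/3\le4s/3<8/15$, and it is at least $(1-s)(1-s-z)\ge1/25$.
\end{proof}

\subsection{Induction and equality}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
\textbf{Suppose first that $M<1/4$}, so that $\kappa>0$. We show by induction on $n$ that, under \eqref{eq:hyp}, the product is at most $M$, and equals $M$ only for two copies of one star. This suffices, because the pair $\cS_j,\cS_j$ has product $p_jq_j$.

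For $n=0$, one of the families is empty and the product is $0$. Let $n\ge1$, and let $\cA,\cB$ be any cross-intersecting pair with the largest possible product $P$. There is nothing to prove if $P<M$, so assume $P\ge M$. It is enough to show that $\cA=\cB=\cS_j$ for some $j$, since then $P=p_jq_j\le M$.

By maximality, both families are increasing and each is the transversal of the other. Take sections at $n$, and arrange that $xu\le yv$. The induction hypothesis gives $yv\le M$.

If $y<Kx$, then \eqref{eq:first} and $P\ge M$ force $xu=yv=M$ and $u=v$, and hence $x=y$. Nested families of equal measure coincide, so $\cA(\bar n)=\cA(n)$ and $\cB(\bar n)=\cB(n)$. These two families on $[n-1]$ are cross-intersecting with product $M$. By induction they are the same star, and therefore so are $\cA$ and $\cB$.

If $y\ge Kx$, then \eqref{eq:second} and $P\ge M$ force $z=0$ and $s=1$. Thus $x=0$ and $y=1$, which means that $\cA=\cS_n$. Then $\cB=\cA^*=\cS_n$. This completes the induction.

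\textbf{Suppose now that $M=1/4$.} Lemma~\ref{lem:ratio} gives $\mP(\cA)+\mQ(\cB)\le1$, so the product is at most $1/4$. If equality holds, then both measures are $1/2$, the family $\cA$ is increasing, and $\cB=\cA^*$. By the same lemma, $\cA=\{A:A\cap I\in\cH\}$ for the increasing family $\cH=\cA\cap2^I$. Hence $\cB=\{B:B\cap I\in\cH^*\}$. Both measures induce the uniform measure on $2^I$, so $|\cH|=2^{|I|-1}$.

Conversely, let $\cH\subseteq2^I$ be increasing with $|\cH|=2^{|I|-1}$. A set $T\subseteq I$ lies in $\cH^*$ exactly when $I\setminus T\notin\cH$, so $|\cH^*|=2^{|I|-1}$. The families in (ii) are thus cross-intersecting, and each has measure $1/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:stability}}\label{sec:stability}

In this section $M<1/4$, and the constants implicit in $O(\cdot)$ depend only on $M$. In the notation \eqref{eq:sections}, any two families satisfy $\mP(\cA)\le p_jy+x$ and $\mQ(\cB)\le q_ju+v$. Since all measures are at most one, applying these bounds one at a time gives
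\begin{equation}\label{eq:split}
 \mP(\cA)\mQ(\cB)-x-v\le\mP(\cA\cap\cS_j)\mQ(\cB\cap\cS_j)=p_jq_jyu\le Myu.
\end{equation}

\subsection{Locating the star}

We first move to a nearby pair whose product cannot be increased much by a small change. This device is the finite case of Ekeland's variational principle \cite{Ekeland}. For such a pair, we shall see that \eqref{eq:second} applies.

\begin{lemma}\label{lem:rough}
Let $0\le\varepsilon<1/(25K)$, and let $\cA,\cB$ be cross-intersecting with $\mP(\cA)\mQ(\cB)\ge(1-\varepsilon)M$. Then some $j\in[n]$ satisfies
\[
 \mP(\cA\cap\cS_j)\mQ(\cB\cap\cS_j)\ge M-O(\sqrt\varepsilon).
\]
\end{lemma}

\begin{proof}
For pairs $F=(\cA,\cB)$ and $F'=(\cA',\cB')$, write
\[
 \pi(F)=\mP(\cA)\mQ(\cB),\qquad
 \Delta(F,F')=\mP(\cA\symdiff\cA')+\mQ(\cB\symdiff\cB').
\]
Put $\theta=\kappa M/8<1/2$ and $\eta=\theta M^2/2<M/2$. Let $F$ be the given pair, and choose a cross-intersecting pair $F'$ maximizing $\pi(F')-\eta\Delta(F,F')$. Comparing $F'$ with $F$, and using $\pi(F')\le M$, we obtain
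\begin{equation}\label{eq:near}
 \pi(F')\ge(1-\varepsilon)M\ge M/2,\qquad\Delta(F,F')\le\varepsilon M/\eta.
\end{equation}
By the triangle inequality, every cross-intersecting pair $F''$ satisfies
\begin{equation}\label{eq:local}
 \pi(F'')-\pi(F')\le\eta\Delta(F',F'').
\end{equation}

Both families of $F'$ have measure at least $M/2$. Closing them under supersets therefore gives a cross-intersecting pair $F''$ with $\pi(F'')-\pi(F')\ge(M/2)\Delta(F',F'')$. By \eqref{eq:local}, $F''=F'$, so $\cA'$ and $\cB'$ are increasing.

A minimal member of $\cA'$ is nonempty, because $\cB'\ne\emptyset$. Let $j$ be one of its elements, and let $x,y,u,v$ be the section measures of $F'$ at $j$. Then $D=(y-x)+(u-v)>0$. Interchanging the two sides affects neither $D$ nor the conclusion, so assume $xu\le yv$.

We claim that $Kx-y\le\kappa x/4$. Suppose not. Then \eqref{eq:first} gives $yv\ge\pi(F')\ge M/2$, and so $xv\ge yv/K\ge M^2$. Using \eqref{eq:first} again, we get
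\begin{align*}
 yv-\pi(F')&\ge\theta(yv-xu)+2\theta x(u-v)\\
 &=\theta\bigl(v(y-x)+x(u-v)\bigr)\ge\theta xvD\ge2\eta D.
\end{align*}
Now let $F''$ consist of the families $\{A:A\setminus\{j\}\in\cA'(j)\}$ and $\{B:B\setminus\{j\}\in\cB'(\bar j)\}$. This pair is cross-intersecting, with $\pi(F'')=yv$ and $\Delta(F',F'')\le D$. This contradicts \eqref{eq:local} and proves the claim.

Thus \eqref{eq:second} applies to $F'$. Its left side is at most $K\varepsilon<1/25$, so
\[
 \Bigl(1-x-y-\frac{\kappa x}2\Bigr)^2+\frac{(\kappa x)^2}{20}\le K\varepsilon.
\]
Hence $x$ and $1-y$ are $O(\sqrt\varepsilon)$, and so is $v$, by \eqref{eq:odds}. Now \eqref{eq:split} gives
\[
 \mP(\cA'\cap\cS_j)\mQ(\cB'\cap\cS_j)\ge M-O(\sqrt\varepsilon).
\]
Replacing $F'$ by $F$ changes the left side by at most $\Delta(F,F')$, which is $O(\varepsilon)$ by \eqref{eq:near}.
\end{proof}

\subsection{A power inequality}

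Put $\gamma=1-\log_2(\frac12+2M)$, so that $\gamma>1$. The next lemma adapts a standard inequality for increasing events, and its proof, to unequal coordinates; see \cite[Theorem 2.38]{Grimmett} and \cite{EKL}.

\begin{lemma}\label{lem:power}
Let $\cA,\cB$ be cross-intersecting, with $\alpha=\mP(\cA)$ and $\beta=\mQ(\cB)$. Then $\beta\le(1-\alpha)^\gamma$ and $\alpha\le(1-\beta)^\gamma$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first inequality. We use induction on $n$. For $n=0$, one family is empty and the inequality holds. For $n\ge1$, closing $\cA$ under supersets only strengthens the claim, so assume that $\cA$ is increasing. Take sections at $n$, and put $r=1-p_n$, $a=1-y$ and $b=1-x\ge a$. Since $p_n+q_n\le1$ and $r\ge1/2$, \eqref{eq:pq} gives
\[
 q_n\le r(p_n+q_n)\le r\,2^{1-\gamma}\le r^\gamma.
\]
By induction, $v\le a^\gamma$ and $u\le b^\gamma$. Therefore
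\[
 \beta\le a^\gamma+q_n(b^\gamma-a^\gamma)
 \le a^\gamma+(rb)^\gamma-(ra)^\gamma
 \le\bigl(a+r(b-a)\bigr)^\gamma=(1-\alpha)^\gamma.
\]
The last inequality holds because $t^\gamma$ is convex: its increment over an interval of length $r(b-a)$ does not decrease when the left endpoint moves from $ra$ to $a$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
We shall choose $\varepsilon_0<1/(25K)$. Take $j$ from Lemma~\ref{lem:rough}, let $x,y,u,v$ be the section measures of $\cA,\cB$ at $j$, and put $\delta=1-yu$. By that lemma and the last inequality of \eqref{eq:split}, $\delta=O(\sqrt\varepsilon)$. We may thus fix $\varepsilon_0(M)>0$ so that $\delta^{\gamma-1}\le M/8$ whenever $\varepsilon\le\varepsilon_0$.

Both $1-y$ and $1-u$ are at most $\delta$. Lemma~\ref{lem:power}, applied to the two cross-intersecting pairs of sections, gives
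\[
 x,v\le\delta^\gamma\le M\delta/8.
\]
Substituting in \eqref{eq:split}, we find $(1-\varepsilon)M-M\delta/4\le M(1-\delta)$, that is, $3\delta/4\le\varepsilon$. Consequently,
\[
 \mP(\cA\symdiff\cS_j)=p_j(1-y)+(1-p_j)x
 \le\frac\delta2+\frac{M\delta}8\le\frac{3\delta}4\le\varepsilon.
\]
In the same way, $\mQ(\cB\symdiff\cS_j)=q_j(1-u)+(1-q_j)v\le\varepsilon$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The linear rate in Theorem~\ref{thm:stability} is best possible. Let $p_i=q_i=t<1/2$ for all $i$, so that $M=t^2$, and take $\cA=\cS_1\setminus\{[n]\}$ and $\cB=\cS_1$ with $n\ge2$. The product is $(1-\varepsilon)M$ with $\varepsilon=t^{n-1}$. Every star contains $[n]$, so $\cA$ is at distance at least $t\varepsilon$ from every star.

The dependence of $\varepsilon_0$ on $M$ is also necessary. With the same vectors, let both families be $\{A:|A\cap[3]|\ge2\}$. Their product is $(3t-2t^2)^2M$, and their distance from the nearest star is $t(1-t)$. Letting $t\to1/2$ shows that any valid constant $c(M)$ in Remark~\ref{rem:all} has order at least $(1-4M)^{-1}$. We have not tried to optimize the constants in Section~\ref{sec:stability}.

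\begin{problem}
Does the bound in Remark~\ref{rem:all} hold with $c(M)=C/(1-4M)$ for an absolute constant $C$?
\end{problem}

\end{document}
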